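\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\title{On the determinacy of powers of Stieltjes moment sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every infinitely divisible Stieltjes moment sequence we find the exponent
at which its powers become indeterminate. For the sequences generated by an
arbitrary Bernstein function we show that Carleman's condition is necessary as
well as sufficient for determinacy. Both results come from a converse of
Carleman's criterion with a quadratic correction term, whose constant
$1/(4\pi^2)$ is best possible. As an application we prove a conjecture of Lin
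for all Bernstein functions and disprove it in general.
\end{abstract}

\section{Introduction and main results}

The question whether a measure $\mu$ on $[0,\infty[$ can be recovered from its
moments
$$
s_n=\int_0^\infty x^n\,d\mu(x),\quad n=0,1,\ldots,
$$
goes back to Stieltjes \cite{St}. The sequence $(s_n)$ is called
{\it S-determinate} if it can, and {\it S-indeterminate} otherwise. The
classical sufficient condition for S-determinacy is that of Carleman,
\begin{equation}\label{eq:Carleman}
\sum_{n=1}^\infty s_n^{-1/(2n)}=\infty .
\end{equation}

Following Berg \cite{B2}, let $\mathcal I$ be the set of sequences with $s_0=1$
such that $(s_n^c)$ is a Stieltjes moment sequence for all $c>0$. We leave out
the trivial member $(1,0,0,\ldots)$, so that $s_n>0$. By results of Tyan
\cite{Ty} and Berg \cite{B2}, $(s_n)\in\mathcal I$ if and only if
\begin{equation}\label{eq:LK}
\log s_n=an+bn^2+\int_0^\infty\bigl(x^n-1-n(x-1)\bigr)\,d\sigma(x),
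\end{equation}
where $a\in\mathbb R$, $b\ge0$, and $\sigma$ is a positive measure on
$[0,\infty[\setminus\{1\}$ such that $(1-x)^2d\sigma(x)$ has moments of all
orders. We shall also use the following fact from \cite{BD}.

\begin{lemma}[Berg--Dur\'an]\label{thm:prod}
The product of an S-indeterminate sequence and a Stieltjes moment sequence
with positive terms is S-indeterminate.
\end{lemma}

Each $(s_n)\in\mathcal I$ therefore has a {\it threshold} $c_0\in[0,\infty]$
such that $(s_n^c)$ is S-determinate for $c<c_0$ and S-indeterminate for
$c>c_0$.

The main examples are built from a Bernstein function $f$ and numbers $\a\ge0$,
$\b>0$ with $f(\a)>0$. It is proved in \cite{BD},\cite{B1},\cite{B2} that
\begin{equation}\label{eq:Bern}
s_0=1,\quad s_n=f(\a)f(\a+\b)\cdots f(\a+(n-1)\b)
\end{equation}
belongs to $\mathcal I$ and that $(s_n^c)$ is S-determinate for $c\le2$. For
$s_n=n!$ the threshold is $2$, see \cite{B1} and also \cite{BL},\cite{B3}.

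Two papers treat more general $f$, with $\a=\b=1$. Patie and Vaidyanathan
\cite{PV} proved that $c_0\geq 2/\limsup(\log f(s)/\log s)$, and that $c_0=2$
if $f$ has positive drift. They obtained
$c_0\le2/\liminf(\log f(s)/\log s)$ when all the powers $f^t$, $0<t<1$, have
decreasing L\'evy densities, and they gave a comparison principle. Simon
\cite{Si}, using a theorem of Pakes \cite{Pa}, showed that Carleman's condition
for $(s_n^c)$ is also necessary when the logarithm of the random variable with
moments (\ref{eq:Bern}) is self-decomposable. These proofs of indeterminacy
rest on regularity properties of a density. Our first result needs no
assumption on $f$.

\begin{thm}\label{thm:Bern}
Let $(s_n)$ be given by {\rm(\ref{eq:Bern})} and let $c>0$. Then $(s_n^c)$ is
S-determinate if and only if
$$
\int_1^\infty f(s)^{-c/2}\,ds=\infty .
$$
In particular $c_0=2/\liminf_{s\to\infty}(\log f(s)/\log s)$.
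\end{thm}

The threshold can in fact be found for every sequence in $\mathcal I$. Put
\begin{equation}\label{eq:d}
d_n=\log\frac{s_{n-1}s_{n+1}}{s_n^2}
=2b+\int_0^\infty x^{n-1}(1-x)^2\,d\sigma(x),\quad n\ge1 .
\end{equation}

\begin{thm}\label{thm:threshold}
Let $(s_n)\in\mathcal I$ and
$\delta=\liminf_{n\to\infty}\dfrac{\log s_n}{n\log n}\in[0,\infty]$.
\begin{enumerate}
\item[(i)] The threshold of $(s_n)$ is $c_0=2/\delta$.
\item[(ii)] If $\sum d_n^2<\infty$, then for every $c>0$ the sequence $(s_n^c)$
is S-determinate if and only if it satisfies Carleman's condition.
\end{enumerate}
\end{thm}

Both theorems follow from a single criterion. For $K\ge0$ define
\begin{equation}\label{eq:Sigma}
\Sigma_K=\sum_{n=1}^\infty\exp\Bigl(-\frac12\sum_{k=1}^n(d_k-Kd_k^2)\Bigr).
\end{equation}
Note that $\Sigma_0=\sqrt{s_1}\sum_{n\ge1}\sqrt{s_n/s_{n+1}}$. From
$s_n^{1/n}\le s_n/s_{n-1}$ and Carleman's inequality
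$\sum(a_1\cdots a_n)^{1/n}\le e\sum a_n$ we see that (\ref{eq:Carleman}) is
equivalent to $\Sigma_0=\infty$.

\begin{thm}\label{thm:main}
Let $(s_n)\in\mathcal I$. If $d_n$ does not tend to $0$, or if
$\Sigma_K<\infty$ for some $K>1/(4\pi^2)$, then $(s_n)$ is S-indeterminate.
\end{thm}

One would like to take $K=0$, so that Carleman's condition decides determinacy
throughout $\mathcal I$. This is false, and the constant cannot be lowered at
all.

\begin{thm}\label{thm:example}
There exists $(s_n)\in\mathcal I$ with $d_n=O(n^{-1/2}\log n)$, which is
S-determinate although $\Sigma_K<\infty$ for every $K<1/(4\pi^2)$.
\end{thm}

In particular the condition $\sum d_n^2<\infty$ in Theorem \ref{thm:threshold}
cannot be replaced by $\sum d_n^p<\infty$ for any $p>2$. We do not know
whether Theorem \ref{thm:main} holds for $K=1/(4\pi^2)$.

Theorems \ref{thm:Bern}--\ref{thm:main} are proved in Section 2 and Theorem
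\ref{thm:example} in Section 3. In Section 4 we settle a conjecture of Lin
\cite{L2}, and we show that determinacy in $\mathcal I$ cannot be decided from
the order of magnitude of the moments.

The proof of Theorem \ref{thm:main} uses the Poisson integral, as does the
proof of Krein's criterion. Instead of a lower bound for a density, we show
that the measure gives enough mass to a net of small clusters. Versions of
Krein's criterion for sets with gaps are due to Pedersen \cite{Pe}, and
weighted approximation on such sets is studied in \cite{BS}. Jumps of a L\'evy
process were used to prove indeterminacy, in a different problem, by Minchev
\cite{M}.

\section{Proofs}

We first prove Theorem \ref{thm:main}. Indeterminacy will be detected as
follows.

\begin{lemma}\label{thm:HB}
Let $\mu$ be a probability on $]0,\infty[$ with moments of all orders. If
$|P(0)|\le C\int|P|\,d\mu$ for all real polynomials $P$, then its moment
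sequence is S-indeterminate.
\end{lemma}

{\it Proof:} By the Hahn--Banach theorem $P(0)=\int P\varphi\,d\mu$ for a real
function $\varphi$ with $|\varphi|\le C$. The positive measure
$(1-\varphi/C)\mu+\delta_0/C$ has the same moments as $\mu$ and an atom at $0$.
$\quad\square$

\medskip
{\it The case where $d_n$ does not tend to $0$.} By (\ref{eq:d}), either $b>0$
or $\sigma$ charges a compact interval $J\subset[q,\infty[$ with $q>1$. If
$b>0$, then $(s_n)$ has the S-indeterminate log-normal factor $(e^{bn^2})$, and
Lemma \ref{thm:prod} applies, as noted in \cite{B2}.

In the second case $(s_n)$ has the factor $\exp\int_J(x^n-1)\,d\sigma(x)$. This
is the moment sequence of $t_N$, where $t_k$ is the product of the first $k$
terms of an i.i.d.\ sequence with values in $J$, and $N$ is an independent
Poisson variable. Since $t_{k+1}\ge qt_k$, Lagrange interpolation at
$t_0,\ldots,t_{\deg P}$ gives
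$$
|P(0)|\le\prod_{j\ge1}(1-q^{-j})^{-2}\sum_{k\ge0}q^{-k(k+1)/2}|P(t_k)|
\le C\sum_{k\ge0}\Pr(N=k)\,|P(t_k)|,
$$
with $C$ non-random. Take expectations and apply Lemmas \ref{thm:HB} and
\ref{thm:prod}.

\medskip
{\it Reduction of the case $d_n\to0$.} For a measure $\Pi$ on $]0,1]$ with
$\int y^2d\Pi<\infty$, the {\it centred variable of $\Pi$} is the infinitely
divisible variable $X$ with
$$
\E e^{zX}=e^{\Psi(z)},\quad
\Psi(z)=\int(e^{-zy}-1+zy)\,d\Pi(y),\quad z\in\mathbb R .
$$
It has mean $0$ and variance $\int y^2d\Pi$. If its law is tilted by the weight
$e^{zX-\Psi(z)}$, then $X-\Psi'(z)$ becomes the centred variable of
$e^{-zy}d\Pi(y)$.

When $d_n\to0$ we have $b=0$ and $\sigma$ is concentrated on $[0,1[$. Let $\Pi$
be the image under $-\log$ of the restriction of $\sigma$ to $[q,1[$, where
$q\in[1/e,1[$ is so close to $1$ that $\int y^2d\Pi\le1$. By (\ref{eq:LK}),
$(e^{\Psi(n)})$ is a factor of $(s_n)$ with cofactor in $\mathcal I$, and its
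numbers $d_n$ differ from those of $(s_n)$ by $O(q^n)$. By Lemma
\ref{thm:prod} we may therefore assume that $s_n=e^{\Psi(n)}=\E e^{nX}$.

Whenever $\log s_n=\Psi(n)$ with $\Psi''$ non-negative and decreasing, we have
$\Psi''(n+1)\le d_n\le\Psi''(n-1)$ for $n\ge2$. Consequently
\begin{equation}\label{eq:integral}
\Sigma_K<\infty\iff\int_1^\infty\exp\Bigl(-\frac12\Psi'(\lambda)
+\frac K2\int_1^\lambda\Psi''(z)^2dz\Bigr)d\lambda<\infty .
\end{equation}

Assume that $\Sigma_K<\infty$, where without loss of generality
$1/(4\pi^2)<K\le1/2$. Then $g=\Psi'$ is an increasing bijection of
$[0,\infty[$. Let $\lambda(x)$ be its inverse and put
$$
I(x)=\int_0^x\lambda(u)\,du,\quad V(x)=g'(\lambda(x))=\frac1{\lambda'(x)},
\quad\tau(x)=-V'(x).
$$
The function $V\le1$ decreases to $0$. Since $\tau=-g''/g'$ at $\lambda(x)$ and
$g'$ is log-convex, $\tau$ decreases to $0$ as well. Moreover $\tau(u)$ is the
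mean of the probability $y^2e^{-\lambda(u)y}d\Pi(y)/V(u)$, so Markov's
inequality gives
\begin{equation}\label{eq:Markov}
\int_{]0,h]}y^2\,d\Pi(y)\ge V(u)\Bigl(1-\frac{\tau(u)}h\Bigr),\quad u\geq 0,\ h>0 .
\end{equation}

Fix $\kappa>1/(8\pi^2)$ and $p>1$ with $\kappa p/(p-1)\le K/2$, and define
$$
\eps(x)=p\int_0^1V(sx)s^{p-1}ds,\quad
W(x)=\exp\Bigl(\frac x2-\kappa\int_0^x\eps(u)\,du\Bigr),\quad x\ge0,
$$
and $W(x)=e^{x/2}$ for $x<0$. The function $\eps\le1$ decreases to $0$, and
$x^p\eps(x)$ increases. For $x\ge1$ and some constant $c_1>0$ we have
\begin{equation}\label{eq:eps}
\eps(x)\ge V(x),\quad\eps(x)\ge c_1x^{-p},\quad
0\le-\eps'(x)\le\frac{p\,\eps(x)}x,\quad
\tau(x/2)\le\frac{4^{p+1}\eps(x)}x ,
\end{equation}
the last because $\tau(x/2)\le4V(x/4)/x$ and $\eps(x)\ge4^{-p}V(x/4)$. Also
$1/4\le W'/W\le1/2$ and $W(x)=e^{x/2-o(x)}$.

Since $\int_0^x\eps\le\frac p{p-1}\int_0^xV$, the substitution $x=g(\lambda)$
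in (\ref{eq:integral}) yields $\int_0^\infty dx/(VW)<\infty$. By monotonicity
and by two applications of Fubini's theorem it follows that, for some $c_2>0$,
\begin{equation}\label{eq:VW}
V(x)\ge\frac{c_2}{W(x)},\quad\int_0^\infty\frac{I(x+11)}{W(x)}\,dx<\infty,
\quad I(x+11)=o(W(x)).
\end{equation}

We need two lower bounds for probabilities of intervals. The first is for long
intervals and the second for short ones.

\begin{lemma}\label{thm:long}
Let $0\le\theta<1$, and let $X_0$ be the centred variable of a measure $\Pi_0$
with $(1-\theta)\Pi\le\Pi_0\le\Pi$. Then for $x\ge0$
$$
\Pr(|X_0-x|<2)\ge\frac34\exp\Bigl(-I\Bigl(\frac{x+2}{1-\theta}\Bigr)\Bigr).
$$
\end{lemma}

{\it Proof:} Let $\Psi_0,\lambda_0,I_0$ belong to $\Pi_0$. After tilting with
$z=\lambda_0(x)$, the variable $X_0$ has mean $x$ and variance at most $1$, so
the event has probability at least $3/4$. On the event,
$zX_0-\Psi_0(z)\le I_0(x)+2\lambda_0(x)\le I_0(x+2)$. Finally
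$\lambda_0(u)\le\lambda(u/(1-\theta))$. $\quad\square$

\begin{lemma}\label{thm:short}
Let $Y$ be the centred variable of a measure $\Pi_1$ concentrated on $]0,h]$,
with variance $v>0$. If $0<r\le h\le D$ and $r\le a\le D$, then
$$
\Pr(0<a+Y<h+2r)\ge\frac{r^2}v\,e^{-2D^2/v}.
$$
\end{lemma}

{\it Proof:} For bounded Lipschitz functions $\varphi$ we have the known
identity
$$
\E[Y\varphi(Y)]=\int y\,\E[\varphi(Y)-\varphi(Y-y)]\,d\Pi_1(y),
$$
cf.\ \cite{HPS},\cite{AH}. (It is immediate for $\varphi(t)=e^{i\zeta t}$ and
extends by approximation.) Take $\varphi(t)=\max(-r,\min(r,t))$ and let
$\pi_1=\Pr(-r<Y<r+h)$. The left side is at least $r^2(1-\pi_1)$ and the right
side is at most $v\pi_1$. Hence
\begin{equation}\label{eq:Stein}
\Pr(-r<Y<r+h)\ge r^2/(r^2+v).
\end{equation}

Now choose $z\ge0$ with $\int y(e^{zy}-1)\,d\Pi_1(y)=a-r$, so that $z\le D/v$.
After tilting by $e^{-zY}$, the variable $Y$ has mean $r-a$ and variance at
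most $v+h(a-r)$. By (\ref{eq:Stein}) the event of the lemma has tilted
probability at least $r^2/(v+D^2)\ge(r^2/v)e^{-D^2/v}$. On this event the
density of the original law with respect to the tilted one is
$e^{zY}\E e^{-zY}\ge e^{-za}\ge e^{-D^2/v}$. $\quad\square$

\medskip
In the next two lemmas $x$ is large, $\eps=\eps(x)$ and $W=W(x)$. The symbols
$O$ and $o$ refer to $x\to\infty$ and depend only on $\Pi,p,\kappa$. The
following lemma provides the clusters; $h$ bounds the gaps between them and
$R$ is their width.

\begin{lemma}\label{thm:cluster}
Put $\eta=x^{-1/8}$ and $N=\lceil W/\eta\rceil$. There are positive numbers
$h,R,\omega$, depending on $x$, with
$$
h+R=O(\eps/x),\quad h\log\frac1R\le\Bigl(\frac14+o(1)\Bigr)\eps,\quad
\omega=I(x+11)+o(\eps W),
$$
and with the following property. If $F\ge0$ is a Borel function with
$\E F(X)\le1$ and $\xi\in[x,x+1]$, then for some $\zeta\in[\xi,\xi+h]$ there
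are $N$ points of $[\zeta-R,\zeta]$, with mutual distances at least $R/(2N)$,
at which $F\le e^\omega$.
\end{lemma}

{\it Proof:} We split $X$ into four independent parts, each of which corrects
the error left by the preceding ones.

Put $\tau_*=\eps x^{-3/2}/W$, and let $u$ be the smallest number $\ge x$ with
$\tau(u)\le\tau_*$. There is $u^*\in[u,u+2]$ with
$\tau(u^*)^2\le\tau_*V(u^*)$. For otherwise $-(\sqrt V)'>\sqrt{\tau_*}/2$ on
this interval, whence $V(u)>\tau_*$ and $\tau(u)^2>\tau_*V(u)>\tau_*^2$. Define
$$
w=\min\bigl(\tau_*,\sqrt{\tau_*V(u^*)}\bigr)\ge\tau(u^*),\qquad R=8Nw .
$$
Then $R\le8N\tau_*=O(\eps/x)$. Since $R\ge Ww$, and since
$WV(u^*)\ge c_2e^{-(u^*-x)/2}$ by (\ref{eq:VW}), we also have
\begin{equation}\label{eq:R}
\log(1/R)\le(u-x)/4+O(\log x).
\end{equation}

Suppose first that $u>x+\eta x$, and put $u'=u-\eta x$. Define
$$
\begin{array}{lll}
h_1=2\cdot4^{p+1}\eps/x,\quad&h_2=(1+\eta)\tau(u'),\quad&h_3=2w,\\[2pt]
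v_1=V(x/2)/(2x),&v_2=\eta^2\tau_*/2,&v_3=V(u^*)/(2x).
\end{array}
$$
We have $\tau_*\le h_2\le2\tau(x/2)\le h_1$ and
$V(u')\ge\int_{u'}^u\tau\ge\eta x\tau_*$. Applying (\ref{eq:Markov}) at
$x/2,u',u^*$ we get $\int_{]0,h_i]}y^2d\Pi\ge xv_i$ for $i=1,2,3$. So there are
measures $\Pi_i\le\Pi/x$ on $]0,h_i]$ whose centred variables $Y_i$ have
variance $v_i$. We can write $X=X_0+Y_1+Y_2+Y_3$ with independent terms, where
$X_0$ is as in Lemma \ref{thm:long} with $\theta=3/x$. We proceed in four
steps.

\begin{enumerate}
\item[(a)] By Lemma \ref{thm:long}, $1<X_0-\xi-h_1<5$ with probability at least
$\frac34e^{-I(x+11)}$.
\item[(b)] Given such a value of $X_0$, apply Lemma \ref{thm:short} to $Y_1$
with $r=h_1$, $D=5$. It bounds below the probability that
$h_1<X_0+Y_1-\xi<4h_1$. Here $D^2/v_1=O(xe^{x/4})$ by (\ref{eq:VW}).
\item[(c)] Given such a value of $X_0+Y_1$, apply the lemma to $Y_2$ with
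$r=\eta h_2$, $D=4h_1$. It bounds below the probability that
$0<X_0+Y_1+Y_2-\xi<h$, where $h=(1+2\eta)h_2$. Here
$D^2/v_2=O(\eps Wx^{-1/4})$.
\item[(d)] For $j=1,\ldots,N$ apply the lemma to $Y_3$ with $r=w$, $a=8jw$,
$D=R$. It bounds below the probability that $0<8jw+Y_3<4w$. Here
$D^2/v_3\le128N^2\tau_*x=O(\eps Wx^{-1/4})$.
\end{enumerate}

In (b)--(d) we have $v_i/r^2\le e^{O(x)}$, and $\eps W=e^{x/2-o(x)}$. Each of
these three probabilities is therefore at least $e^{-o(\eps W)}$. By (a)--(c)
there is $\zeta\in[\xi,\xi+h]$ with $\E F(\zeta+Y_3)\le e^{I(x+11)+o(\eps W)}$.
By (d) each interval $]\zeta-8jw,\zeta-8jw+4w[$ then contains a point where
$F\le e^\omega$. These are the required points, as $4w=R/(2N)$.

Since $\tau(u')(u'-x)\le V(x)\le\eps$ and $\tau(u')=O(\eps/x)$, we get from
(\ref{eq:R})
$$
h\log\frac1R\le(1+O(\eta))\,\tau(u')\Bigl(\frac{u'-x}4+O(\eta x)\Bigr)
\le\Bigl(\frac14+O(\eta)\Bigr)\eps .
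$$

If $u\le x+\eta x$, we take $Y_2=0$ and $h=4h_1$, and omit (c). Then
(\ref{eq:R}) gives $h\log(1/R)=O(\eta\eps)$. $\quad\square$

\medskip
We now consider polynomials with positive zeros,
\begin{equation}\label{eq:P}
P(t)=A\prod_j(1-te^{-z_j}),\quad A>0,\ z_j\in\mathbb R,
\end{equation}
and write $U(\xi)=\log|P(e^\xi)|$ and $M(\xi)=\log P(-e^\xi)$. Then $M$ is
increasing and convex, $\log|P(t)|\le M(\log|t|)$ for complex $t$, and
\begin{equation}\label{eq:M'}
M'(\xi)=\sum_j\frac1{1+e^{z_j-\xi}} .
\end{equation}
Let $n(J)$ be the number of $z_j$ in the interval $J$.

\begin{lemma}\label{thm:local}
There is $H=H(x)=O(\eps/x)$ such that, uniformly for all $P$ of the form
{\rm(\ref{eq:P})} with $\E|P(e^X)|\le1$ and $M\le W$ on $\mathbb R$,
$$
\int_x^{x+1}U^+(\xi)\,d\xi\le I(x+11)+o(\eps W)
+\Bigl(\frac14+o(1)\Bigr)\eps\;n([x,x+1+H]).
$$
\end{lemma}

{\it Proof:} Take $H=C\eps/x\ge h+R$. If $M(x+1)\le0$, the left side vanishes.
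Otherwise $M'(x+1)\le M(x+2)-M(x+1)=O(W)$. Call $z_j$ {\it near} if
$z_j\in[x-1,x+2]$. By (\ref{eq:M'}) there are $O(W)$ near zeros, hence at most
$N/2$. Differentiating the terms of $U$ and using (\ref{eq:M'}) again, we find
for $\xi,y\in[x-\frac12,x+\frac32]$ away from the zeros
\begin{equation}\label{eq:diff}
U(\xi)-U(y)=\sum_{z_j\ {\rm near}}\log\frac{|\xi-z_j|}{|y-z_j|}+O(W|\xi-y|).
\end{equation}

Fix $\xi\in[x,x+1]$ and apply Lemma \ref{thm:cluster} to $F=e^U$. Discard those
of the $N$ points whose distance to a near zero is less than $R/(4N)$. Each
zero removes at most one point, so at least $N/2$ points $y$ remain. They
satisfy $U(y)\le\omega$ and $|y-\xi|\le H$. For a near zero $z$, the $i$'th
closest of them has distance at least $iR/(8N)$ from $z$. Hence the average of
$\log(R/|y-z|)$ over the remaining points is at most an absolute constant.

Let $\Delta$ be the distance from $z$ to $[\xi,\xi+h]$, and note that
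$|y-z|\ge\Delta/2$ if $\Delta\ge2R$. With an absolute constant $C'\geq 2$, the
average of $\log(|\xi-z|/|y-z|)$ is thus at most
$$
\left\{\begin{array}{ll}
2H/|\xi-z|&\mbox{if }|\xi-z|\ge2H,\\[2pt]
\log(C'H/\Delta)&\mbox{if }|\xi-z|<2H\mbox{ and }\Delta>0,\\[2pt]
\log(C'H/R)\le\log(1/R)&\mbox{if }z\in[\xi,\xi+h].
\end{array}\right.
$$
These bounds are non-negative, so averaging (\ref{eq:diff}) shows that
$U^+(\xi)$ is at most $\omega+O(HW)$ plus their sum over the near zeros.

Integrate over $\xi\in[x,x+1]$. For each zero the first two cases contribute
$O(H\log(1/H))$, which is $o(\eps)$ by (\ref{eq:eps}). The third case
contributes at most $h\log(1/R)$, and it occurs only if $z\in[x,x+1+H]$.
$\quad\square$

\medskip
{\it End of the proof of Theorem \ref{thm:main}:} If the inequality of Lemma
\ref{thm:HB} fails for the law of $e^X$, there are polynomials $P_m$ with
$P_m(0)=1$ and $\E|P_m(e^X)|\to0$. Replacing each zero by its modulus does not
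increase $|P_m|$ on $[0,\infty[$, so we may assume that $P_m$ has the form
(\ref{eq:P}). After multiplication by a constant in $]0,1]$ we have
$\sup(M_m-W)=0$.

The $P_m$ now form a normal family. By Fatou's lemma any limit function
vanishes on the support of the law of $e^X$. This support accumulates at $0$,
because $X$ is unbounded below. Hence $P_m\to0$ locally uniformly, and the
supremum is attained at a point $x_0=x_0(m)$ which tends to infinity. Dropping
the index $m$, we have
$$
M(x_0)=W(x_0),\quad M'(x_0)=W'(x_0)\le W(x_0)/2 .
$$
The Poisson formula for $\log|P(t^2)|$ in the upper half-plane reads
\begin{equation}\label{eq:Poisson}
M(x_0)=\int_{-\infty}^\infty\frac{U(\xi)\,d\xi}{2\pi\cosh((\xi-x_0)/2)} .
\end{equation}
We shall show that the right side is smaller than $W(x_0)$.

Fix $T>0$ and let $m\to\infty$. The part $\xi\le x_0-T$ of the integral is at
most $e^{-T/2}W(x_0)$. The part $x_0-T\le\xi\le x_0+1$ is at most $o(W(x_0))$
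by Lemma \ref{thm:local} and (\ref{eq:VW}), since
$n(]-\infty,x_0+2])=O(M'(x_0))$. Putting $E_0=e^{-x_0/2}W(x_0)$, we obtain
\begin{equation}\label{eq:step1}
(1-e^{-T/2}-o(1))E_0\le\frac1\pi\int_{x_0+1}^\infty e^{-\xi/2}U^+(\xi)\,d\xi .
\end{equation}

Let $\varphi(x)=\eps(x)e^{-x/2}$. The function $e^{-x/2}W(x)$ decreases and has
derivative $-\kappa\varphi W$. Together with (\ref{eq:VW}) this gives
$$
\int_{x_0}^\infty\varphi W\,dx\le\frac{E_0}\kappa,\qquad
\int_{x_0}^\infty e^{-x/2}I(x+11)\,dx=o(E_0).
$$
Multiply the inequality of Lemma \ref{thm:local} by $e^{-x/2}$, integrate over
$x\ge x_0$, and divide by $\int_0^1e^{s/2}ds$. As $H\to0$ and
$\eps'/\eps\to0$, we get
\begin{equation}\label{eq:step2}
\int_{x_0+1}^\infty e^{-\xi/2}U^+(\xi)\,d\xi\le o(E_0)
+\Bigl(\frac14+o(1)\Bigr)\sum_{z_j\ge x_0}\varphi(z_j).
\end{equation}

To estimate the sum, put $\pi_T=\int_{-T}^Tds/(2\cosh(s/2))$, which tends to
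$\pi$ as $T\to\infty$. Integrating the $j$'th term of (\ref{eq:M'}) against
$\varphi$ over $[z_j-T,z_j+T]$, we find
$$
(\pi_T-o(1))\sum_{z_j\ge x_0}\varphi(z_j)\le\int_{x_0-T}^\infty\varphi M'\,dx .
$$
The integral over $[x_0-T,x_0]$ is at most $T\varphi(x_0-T)M'(x_0)=o(E_0)$. On
the rest we integrate by parts, using $M(x_0)>0$, $M\le W$ and
$-\varphi'=(\frac12+o(1))\varphi$. This yields
\begin{equation}\label{eq:step3}
(\pi_T-o(1))\sum_{z_j\ge x_0}\varphi(z_j)
\le\Bigl(\frac1{2\kappa}+o(1)\Bigr)E_0 .
\end{equation}
From (\ref{eq:step1})--(\ref{eq:step3}) we get
$1-e^{-T/2}\le1/(8\pi\pi_T\kappa)$. Letting $T\to\infty$ gives
$\kappa\le1/(8\pi^2)$, a contradiction. So Lemma \ref{thm:HB} applies.
$\quad\square$

\bigskip
{\it Proof of Theorem \ref{thm:threshold}:} The ratios $r_n=s_{n+1}/s_n$
increase, and $n^{-1}\log s_n$ is the mean of $\log r_0,\ldots,\log r_{n-1}$.
Hence $\delta=\liminf(\log r_n/\log n)$. Passing to $(s_n^c)$ replaces $d_n$ by
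$cd_n$.

If $c\delta<2$, then $r_n^{-c/2}\ge1/n$ for infinitely many $n$. A decreasing
sequence with this property is not summable, so $(s_n^c)$ satisfies Carleman's
condition.

If $c\delta>2$ and $d_n\to0$, then
$\sum_{k\le n}(cd_k-c^2d_k^2)=(c-o(1))\log r_n$. This exceeds $c'\log n$ for
some $c'>2$ and all large $n$, so $\Sigma_1<\infty$ for $(s_n^c)$. Whether or
not $d_n\to0$, Theorem \ref{thm:main} shows that $(s_n^c)$ is S-indeterminate.
This proves (i).

If $\sum d_n^2<\infty$, the series $\Sigma_0$ and $\Sigma_1$ of $(s_n^c)$
converge together, which gives (ii). $\quad\square$

\bigskip
{\it Proof of Theorem \ref{thm:Bern}:} Here $r_n=f(\a+n\b)$. Since $f(s)/s$
decreases, $d_n\le1/(n-1)$ for $n\ge2$, and Theorem \ref{thm:threshold} (ii)
applies. Carleman's condition for $(s_n^c)$ means
$\sum f(\a+n\b)^{-c/2}=\infty$, and $f$ is increasing. The formula for $c_0$
follows from (i). $\quad\square$

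\section{A determinate sequence violating Carleman's condition}

In this section we prove Theorem \ref{thm:example}. The variable $X$ will lie
very close to finer and finer lattices, and we construct small polynomials by
placing multiple zeros on these lattices.

We choose powers $y_1>y_2>\cdots$ of $1/2$, with $y_1$ sufficiently small, and
write
$$
\ell_k=\log(1/y_k),\quad a_k=\ell_ky_k^{-1/2},\quad v_k=a_ky_k,\quad
A_k=a_1+\cdots+a_k .
$$
Let $y_{k+1}$ be the largest power of $1/2$ below $y_k$ for which
\begin{equation}\label{eq:rec}
v_{k+1}\le\exp\Bigl(-\frac{A_k}2+\frac{\ell_k^2}{16\pi^2}-2\ell_k^{3/2}\Bigr).
\end{equation}
The right side is much smaller than $v_k$, so the two sides differ by a factor
of at most $2$. It follows that $\ell_{k+1}\sim A_k$, $A_k=a_k+O(\ell_k)$ and
$\sum_{j>k}v_j\le2v_{k+1}$, and we may assume $\sum v_k\le1$.

Let $X$ be the centred variable of $\Pi=\sum(a_k/y_k)\delta_{y_k}$. Thus
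$X=\sum(a_k-y_kN_k)$ with independent Poisson variables $N_k$ of mean
$a_k/y_k$. The sequence $s_n=\E e^{nX}$ belongs to $\mathcal I$, and
$$
g(\lambda)=\sum a_k(1-e^{-\lambda y_k}),\quad
g'(\lambda)=\sum v_ke^{-\lambda y_k}=O(\lambda^{-1/2}\log\lambda).
$$
This gives the stated bound for $d_n$.

\medskip
{\it Convergence of $\Sigma_K$.} Let $0\le K<1/(4\pi^2)$,
$\Phi(\lambda)=g(\lambda)-K\int_0^\lambda g'^2$ and $\Lambda_k=y_k^{-2}$. The
norm of $v_je^{-\lambda y_j}$ in $L^2(0,\infty)$ is $\ell_j/\sqrt2$, and
$v_{k+1}\sqrt{\Lambda_k}\to0$. By Minkowski's inequality
$\int_0^{\Lambda_k}g'^2\le(\frac12+o(1))\ell_k^2$, whence
$$
\Phi(\Lambda_k)\ge A_k-(K/2+o(1))\ell_k^2 .
$$
Further, $\Phi'\ge g'/2\ge\frac12v_{k+1}e^{-\lambda y_{k+1}}$ and
$\Lambda_ky_{k+1}\le1$. For $\lambda\ge\Lambda_k$ we thus have
$\Phi(\lambda)-\Phi(\Lambda_k)\ge
2c_3\min(v_{k+1}(\lambda-\Lambda_k),a_{k+1})$ with an absolute $c_3>0$.
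Therefore
\begin{eqnarray*}
\int_{\Lambda_k}^{\Lambda_{k+1}}e^{-\Phi/2}d\lambda
&\le&e^{-\Phi(\Lambda_k)/2}
\Bigl(\frac1{c_3v_{k+1}}+\Lambda_{k+1}e^{-c_3a_{k+1}}\Bigr)\\
&\le&\exp\Bigl(\Bigl(\frac K4-\frac1{16\pi^2}+o(1)\Bigr)\ell_k^2\Bigr).
\end{eqnarray*}
This is summable, so $\Sigma_K<\infty$ by (\ref{eq:integral}).

\medskip
{\it Determinacy.} For an indeterminate Hamburger moment problem the
orthonormal polynomials satisfy $\sum p_n(0)^2<\infty$, cf.\ \cite{Ak}. By the
Cauchy--Schwarz inequality it therefore suffices to find polynomials $P$ with
$P(0)=1$ and $\E P(e^X)^2$ arbitrarily small.

Let $k$ be large and write $y,\ell,A$ for $y_k,\ell_k,A_k$. Put
$Y=\sum_{j>k}(a_j-y_jN_j)$ and $v=\sum_{j>k}v_j$. If $\Delta(s)$ is the
distance from $s$ to $\{0,y,2y,\ldots\}$, then $\Delta(A-X)\le|Y|$. Since
$y_{k+1}\le v$, we have $\E e^{zY}\le e^{vz^2}$ for $|z|\le1/v$. With
$\chi(r)=\min(r,r^2)/(16v)$, Chernoff's bound gives
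$\Pr(|Y|>r)\le2e^{-4\chi(r)}$, and so
\begin{equation}\label{eq:chi}
\E e^{2\chi(|Y|)}\le3 .
\end{equation}

Let $S$ be the least multiple of $y$ exceeding $A+\ell$. Then
$yS^2=\ell^2+o(1)$ and $yS\ell\to0$. Define
$$
\gamma=\frac{1-1/\ell}{16\pi^2},\qquad\psi(s)=Be^{-s/2+\gamma ys^2},
$$
where $B$ is determined by $\psi(S)=y^{-2}$. By (\ref{eq:rec}) we have, for
large $k$,
\begin{equation}\label{eq:B}
Bv\le\exp(-\ell^{3/2}),\qquad
y^{-2}e^{(S-s)/3}\le\psi(s)\le Be^{-s/3}\quad\mbox{for }0\le s\le S .
\end{equation}
Put $m_j=\lceil y\psi(jy)\rceil$ and
$$
Q(t)=(1-t)^{\lceil2B\rceil}\prod_{j=0}^{S/y}(1-te^{jy})^{m_j},\qquad
L(s)=\log|Q(e^{-s})| .
$$
Clearly $L(s)\le0$ for $s\ge S$. We claim that
\begin{equation}\label{eq:claim}
L(s)\le\chi(\Delta(s))-1/y\quad\mbox{for }s\le S .
\end{equation}
Granting this, the polynomial $P(t)=Q(e^{-A}t)$ has $P(0)=1$, and by
(\ref{eq:chi}) and Chebyshev's inequality
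$$
\E P(e^X)^2\le3e^{-2/y}+\Pr(X<-\ell)\le3e^{-2/y}+\ell^{-2}\to0 .
$$

To prove (\ref{eq:claim}), let first $s\le0$. By (\ref{eq:B}),
$\sum m_j(1+jy)=O(B)$, so
$$
L(s)\le O(B(1+|s|))+\lceil2B\rceil\log|1-e^{-s}| .
$$
This is at most $-B$ when $|s|$ is below a small absolute constant. For the
remaining $s\le0$ it is at most $\chi(|s|)-B$, because $Bv\to0$. As $B\ge1/y$,
the claim holds for $s\le0$.

Now let $0<s\le S$. Put $t_j=jy-s$ and choose $i$ with
$|t_i|=\Delta=\Delta(s)\le y/2$. With $\rho=\frac12-2\gamma ys$ we have
$\psi(jy)=\psi(s)e^{-\rho t_j}e^{\gamma yt_j^2}$. Let
$G(t)=e^{-\rho t}\log|1-e^t|$. Then
\begin{equation}\label{eq:Riemann}
\sum_{j\ne i}m_j\log|1-e^{t_j}|
=\psi(s)\Bigl(\int_{-s}^{S-s}G(t)\,dt+O(y\ell)\Bigr).
\end{equation}
Indeed, there are three errors to consider.
\begin{itemize}
\item The rounding in $m_j$ contributes $O((1+S-s)^2/y)$, which is
$O(y\psi(s))$ by (\ref{eq:B}).
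\item Omitting the factors $e^{\gamma yt_j^2}$ contributes $O(y\psi(s))$,
because $e^{\gamma yt^2}-1\le yt^2e^{|t|/6}$ for $|t|\le S$.
\item The Riemann sum $y\sum_{j\ne i}G(t_j)$ differs from the integral by
$O(y\ell)$, because $G$ has total variation $O(\ell)$ on $|t|\ge y/2$ and
$\int_{|t|\le2y}|G|=O(y\ell)$.
\end{itemize}

A classical Mellin transform gives
$$
\int_{-\infty}^\infty G(t)\,dt=\frac\pi\rho\cot\pi\rho
=\frac{ys}4\Bigl(1-\frac1\ell+O(yS)\Bigr)\ge0 .
$$
Since $G<0$ for $t<\log2$ and $G>0$ for $t>\log 2$, it follows that
$\int_{S-s}^\infty G\ge0$. For $t\le-s$ convexity gives
$-\log(1-e^t)\le-e^{t+s}\log(1-e^{-s})$, whence
$$
-\psi(s)\int_{-\infty}^{-s}G(t)\,dt
\le-\frac{\psi(s)e^{\rho s}}{1-\rho}\log(1-e^{-s})\le-2B\log(1-e^{-s}).
$$
The factor $(1-t)^{\lceil2B\rceil}$ of $Q$ compensates for this term, and we
conclude that
$$
L(s)\le m_i\log(2\Delta)
+y\psi(s)\Bigl(\frac s4\Bigl(1-\frac1\ell+O(yS)\Bigr)+O(\ell)\Bigr).
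$$
Finally $y\psi(s)/2\le m_i\le2y\psi(s)$, and more precisely
$m_i=(1+O(y))y\psi(s)$. Using $\log r\le r$ with $r=\Delta^2/(8vm_i)$, and then
(\ref{eq:B}), we get
$$
m_i\log(2\Delta)-\chi(\Delta)\le\frac{m_i}2\log(32vm_i)
\le-y\psi(s)\Bigl(\frac{\ell^{3/2}}4+\frac s4\bigl(1-O(yS)\bigr)\Bigr).
$$
Adding the last two estimates and recalling that $yS=o(1/\ell)$, we obtain
$L(s)-\chi(\Delta)\le-y\psi(s)\le-1/y$ for large $k$. This proves
(\ref{eq:claim}) and Theorem \ref{thm:example}. $\quad\square$

\section{Complements}

Let $\log Z_c$, $c\ge0$, be a L\'evy process such that $Z_1$ has moments $s_n$
of all orders. Then $Z_c$ has the moments $s_n^c$. Lin \cite{L2} conjectured
that $Z_c$ is S-determinate if and only if the power $Z_1^c$ is. Special cases
were proved in \cite{B3},\cite{PV},\cite{Si}.

\begin{cor}
Lin's conjecture holds if $\sum d_n^2<\infty$, and in particular for all
sequences {\rm(\ref{eq:Bern})}. It fails in general: for every $c>1$ there is a
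process for which $Z_1$ and $Z_1^c$ are S-determinate, while $Z_c$ is not.
\end{cor}

{\it Proof:} Assume $\sum d_n^2<\infty$ and put $\Psi(z)=\log\E Z_1^z$. By
(\ref{eq:d}) the L\'evy process has no Gaussian part and no positive jumps. So
$\Psi''$ is decreasing, and it is square integrable at infinity. The variables
$Z_c$ and $Z_1^c$ have the exponents $c\Psi(z)$ and $\Psi(cz)$. By Theorem
\ref{thm:threshold} (ii) and (\ref{eq:integral}), each is S-determinate exactly
when $\int_1^\infty e^{-c\Psi'(\lambda)/2}d\lambda=\infty$.

For the second assertion take $X$ and its exponent $\Psi$ from Section 3, and
let $Z_1=e^{X/c}$. Then $Z_1^c=e^X$ is S-determinate, so its index $\delta$ is
at most $2$. The index of $Z_1$ is $\delta/c<2$, and $Z_1$ is S-determinate by
Theorem \ref{thm:threshold} (i). The exponent of $Z_c$ is $c\Psi(z/c)$. By
(\ref{eq:integral}) its series $\Sigma_K$ converges if and only if the series
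$\Sigma_{K/c}$ of $e^X$ does. Now apply Theorem \ref{thm:main} with
$1<4\pi^2K<c$. $\quad\square$

\medskip
The last result shows that no condition which is unaffected by factors bounded
above and below can characterize the S-determinate members of $\mathcal I$.

\begin{cor}
Let $(s_n)$ be the S-determinate sequence of Section 3. For every $\eta>0$ the
sequence $s_n\exp(-\eta n/(n+1))$ belongs to $\mathcal I$ and is
S-indeterminate.
\end{cor}

{\it Proof:} The factor $\exp(\eta\int_0^1(x^n-1)\,dx)$ belongs to
$\mathcal I$. It is the moment sequence of a compound Poisson law for the
product convolution, and this law dominates $\eta e^{-\eta}\,dx$ on $]0,1[$.
The product sequence therefore has a representing measure which dominates
$\eta e^{-\eta}p(t)\,dt$, where $p(t)=\E[e^{-X};\,e^X>t]$.

The density $p$ is decreasing, and Lemma \ref{thm:long} gives
$p(e^x)\ge\frac34e^{-x-4-I(x+4)}$ for $x\ge0$. From $\Sigma_0<\infty$ we get
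$\int_0^\infty I(x)e^{-x/2}dx<\infty$, and hence
$$
\int_0^\infty\frac{\log p(t^2)}{1+t^2}\,dt>-\infty .
$$
By Krein's criterion \cite[Theorem 4]{L1}, this implies that $p(t)\,dt$ is
S-indeterminate. The same then holds for any measure with moments of all orders
which dominates a positive multiple of it. $\quad\square$

\end{document}
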